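\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\title{Input-Sparsity Schatten Norm Approximation by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Woodruff that a $(1+\eps)$-optimal rank-$k$ approximation of an $m\times n$ matrix $A$ ($m\geq n$) in the Schatten $p$-norm can be found in time $O(\nnz(A)\log n)+\tilde O(mn^{\alpha_p}\poly(k/\eps))$. Here $\alpha_p=(\omega-1)\max\{0,1-2/p\}$ and $\omega$ is the matrix multiplication exponent. The proof rests on the deterministic inequality
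\[
\norm{A-\hat A_k}_p\leq \norm{A-A_k}_p+5k^{1/p}\norm{A-\hat A}_\op ,
\]
in which $\hat A$ is arbitrary and the subscript $k$ denotes the truncated singular value decomposition. Given this inequality, it is enough to truncate a standard two-sided sketch of $A$. One argument covers all $p\geq1$, and its only probabilistic ingredient is a subspace embedding of constant distortion. The resulting algorithm reads $A$ once.
\end{abstract}

\section{Introduction}
Keeping the $k$ leading terms of the singular value decomposition (SVD) of $A\in\R^{m\times n}$ ($m\geq n$) gives a matrix $A_k$ that is a best rank-$k$ approximation in all unitarily invariant norms at once. Randomized algorithms give up exact optimality in return for a running time close to $\nnz(A)$, the number of nonzero entries of $A$, and then the choice of norm matters. We are concerned with the Schatten norms $\norm{M}_p=(\sum_i\sigma_i(M)^p)^{1/p}$.

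\begin{definition}[Schatten-$p$ Approximation]
The input is $A\in\R^{m\times n}$ with $m\geq n$, an integer $1\leq k\leq n$, and parameters $p\geq 1$ and $\eps\in(0,1]$. The task is to output $Y\in\R^{m\times k}$ and $Z\in\R^{n\times k}$ with
\begin{equation}\label{eqn:goal}
\norm{A-YZ^T}_p\leq(1+\eps)\norm{A-A_k}_p .
\end{equation}
\end{definition}

Clarkson and Woodruff~\cite{CW17} solved the case $p=2$ in input-sparsity time, and Li and Woodruff~\cite{LW20} treated every $p\geq1$. The proof in~\cite{LW20} starts from ridge leverage score sampling~\cite{CMM17}. It shows that the sample preserves a Ky Fan $p$-norm of $A(I-Q)$ for all rank-$k$ projections $Q$, optimizes over $Q$ with a second sketch, and returns to the Schatten norm by separating the head of the spectrum from its tail. A third sketch then solves a Schatten-norm regression problem. The estimates are carried out separately for $p<2$ and $p>2$.

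Later work has concentrated on speed in other regimes. The Krylov method of Bakshi, Clarkson and Woodruff~\cite{BCW22} has a much better dependence on $\eps$, but it multiplies $\nnz(A)$ by at least $k$. Kacham and Woodruff~\cite{KW24} combine the two methods, and use the analysis of~\cite{LW20} for the sketching step.

\paragraph{Our Contributions} We give a simpler proof of the main theorem of Li and Woodruff~\cite[Theorem~1.1]{LW20}.

\begin{theorem}[summary of Theorem~\ref{thm:main}]\label{thm:intro}
For every $p\geq 1$, a randomized algorithm achieves \eqref{eqn:goal} with probability at least $0.99$ in time $O(\nnz(A)\log n)+\tilde O(mn^{\alpha_p}\poly(k/\eps))$, where
\[
\alpha_p=\begin{cases}0,&1\leq p\leq 2;\\ (\omega-1)(1-2/p),&p>2.\end{cases}
\]
\end{theorem}

The whole proof is in Section~\ref{sec:main}. It needs no leverage scores, no Ky Fan norms, no bound uniform over projections and no regression in a Schatten norm. It also gives a little more: the hidden constants do not depend on $p$, and $A$ is accessed only through an oblivious linear sketch. The remaining sections are not needed for Theorem~\ref{thm:intro}. Section~\ref{sec:small} lowers the cost of the last step and compares the explicit polynomials in $k$ and $1/\eps$ with those of~\cite{LW20}. Section~\ref{sec:general} treats other norms.

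\paragraph{Technical Overview.} Suppose that $\norm{A-\hat A}_\op=\eta$. The triangle inequality bounds the excess error of $\hat A_k$ by $2\norm{A-\hat A}_p$, which charges up to $\eta$ for each of $n$ directions. We want to pay for only $O(k)$ directions. Write $A$ in the singular bases of $\hat A$, overwrite its first $k$ rows and columns with those of $\hat A$, and add $\eta$ to the first $k$ diagonal entries. This changes $A$ by at most $3k^{1/p}\eta$ in Schatten $p$-norm. The new matrix is block diagonal, and its $k$ largest singular values lie in the first block, so its optimal error can be read off exactly. This is Lemma~\ref{lem:truncation}.

It remains to find a low-rank $\hat A$ with $\eta\leq\eps\norm{A-A_k}_p/(5k^{1/p})$. We take $\hat A=AR(SAR)^+SA$, where $S$ and $R^T$ are sparse embeddings of constant distortion. Its error is within a constant factor of that of $A_d$, in a norm that dominates the operator norm, and we make this error small by taking $d$ large.

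The matrix $\hat A$ is the well-known generalized Nystr\"om approximation, and truncating it is also standard~\cite{WLRT08,CW09,TYUC17,Nak20}. We claim no novelty for its operator-norm analysis, which we include in full. Lemma~\ref{lem:sketch} is a constant-factor form of the regression bound of Cohen, Nelson and Woodruff~\cite{CNW16}, proved by combining their grouping of singular values with the argument of Sarl\'os~\cite{Sar06}. Chenakkod and Derezi\'nski~\cite{CD26} prove a related bound for a variant with power iteration.

Truncation after an operator-norm perturbation was studied by Achlioptas and McSherry~\cite{AM07}. The results closest to Lemma~\ref{lem:truncation} that we know are those of Du, Wang and Singh~\cite{DWS17}, for Frobenius error and positive semidefinite matrices, and of Luo, Han and Zhang~\cite{LHZ21}, for Schatten error when $A$ has rank $k$. Our use requires an arbitrary $A$, every $p$, and the coefficient $1$ in front of $\norm{A-A_k}_p$.

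\section{Preliminaries}

\paragraph{Notation} The singular values of $M$ are $\sigma_1(M)\geq\sigma_2(M)\geq\cdots$, and $M_k$ is the sum of the $k$ leading terms of any SVD of $M$. We write $M^+$ for the pseudoinverse, $\norm{M}_\op$ and $\norm{M}_F$ for the operator and Frobenius norms, and $\norm{x}$ for the Euclidean norm of a vector. Mirsky's theorem~\cite{Mir60} says that $\norm{M-M_k}_p\leq\norm{M-X}_p$ whenever $\rk(X)\leq k$, and likewise for every unitarily invariant norm. For an integer $d\geq1$ we define the norm
\[
\norm{M}_{[d]}=\max\bigl\{\norm{M}_\op,\ \norm{M}_F/\sqrt d\bigr\}.
\]
It is nonincreasing in $d$, and it equals $\norm{M}_\op$ when $\rk(M)\leq d$. The notation $\tilde O$ suppresses polylogarithmic factors.

\paragraph{Toolkit} We use the cost model of~\cite{LW20}. Arithmetic is exact, and the thin SVD of an $a\times b$ matrix with $a\geq b$ is a primitive of cost $\tilde O(ab^{\omega-1})$; see~\cite{DDH07}. Consequently a product $FH$, with $F\in\R^{a\times r}$ and $H\in\R^{r\times b}$, can be put in SVD form in time $\tilde O((a+b)r^{\omega-1})$ without being formed: compute the thin SVD $H=U\Sigma V^T$, then the thin SVD $FU\Sigma=U_1\Sigma_1V_1^T$, and note that $FH=U_1\Sigma_1(VV_1)^T$.

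The one probabilistic fact that we need is the following.

\begin{lemma}[Sparse Subspace Embedding~\cite{Coh16}, improving~\cite{NN13}]\label{lem:ose}
Let $N,d\geq 1$ and $\delta\in(0,1/2)$. There is a random $s\times N$ matrix $S$, with $d\leq s=O(d\log(d/\delta))$ and $O(\log(d/\delta))$ nonzero entries per column, such that for each fixed subspace of $\R^N$ of dimension at most $d$, with probability at least $1-\delta$,
\begin{equation}\label{eqn:ose}
\tfrac12\norm{x}\leq\norm{Sx}\leq\tfrac32\norm{x}\qquad\text{for all $x$ in the subspace.}
\end{equation}
\end{lemma}

We call $S$ a \emph{$(d,\delta)$-embedding}. Its nonzero entries are scaled random signs in random positions, so it can be sampled in time nearly linear in their number.

\begin{algorithm}[!t]
\caption{Sketch and truncate}\label{alg:main}
\begin{algorithmic}[1]
\STATE $q\gets\min\{p,2\}$, \quad $d\gets\lceil 2k(180/\eps)^q(n/k)^{1-q/p}\rceil$, \quad $\delta\gets 1/(400n)$
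\IF{$d\geq n$}
\RETURN factors of $A_k$, computed from the SVD of $A$
\ENDIF
\STATE $S\gets$ a $(d,\delta)$-embedding with $m$ columns; let $s$ be its number of rows
\STATE $R^T\gets$ an independent $(s,\delta)$-embedding with $n$ columns
\RETURN factors $Y,Z$ of $\hat A_k$, where $\hat A=AR(SAR)^+SA$
\end{algorithmic}
\end{algorithm}

\section{Case \texorpdfstring{$p\geq 1$}{p >= 1}}\label{sec:main}
We analyze Algorithm~\ref{alg:main} for all $p$ together, beginning with the truncation step.

\begin{lemma}\label{lem:truncation}
Let $A,\hat A\in\R^{m\times n}$ be arbitrary and let $1\leq k<\min\{m,n\}$. For every $p\geq1$,
\[
\norm{A-\hat A_k}_p\leq\norm{A-A_k}_p+5k^{1/p}\norm{A-\hat A}_\op .
\]
\end{lemma}
\begin{proof}
Let $\eta=\norm{A-\hat A}_\op$. After orthogonal changes of basis on both sides, we may assume that $\hat A=\diag(\Sigma_1,\Sigma_2)$ and $\hat A_k=\diag(\Sigma_1,0)$, where the $k\times k$ diagonal matrix $\Sigma_1$ holds the $k$ largest singular values of $\hat A$. Let $N_{ij}$ be the corresponding blocks of $A-\hat A$, and put
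\[
F=\Sigma_2+N_{22},\qquad
D=\begin{pmatrix}N_{11}&N_{12}\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\N_{21}&0\end{pmatrix},\qquad
B=\begin{pmatrix}\Sigma_1+\eta I_k&0\\0&F\end{pmatrix}.
\]
Then
\begin{equation}\label{eqn:blocks}
A-\hat A_k=D+\diag(0,F)\qquad\text{and}\qquad A-B=D-\diag(\eta I_k,0).
\end{equation}
Both summands of $D$ have rank at most $k$ and operator norm at most $\eta$. Hence $\norm{D}_p\leq2k^{1/p}\eta$ and $\norm{A-B}_p\leq 3k^{1/p}\eta$.

Since $\norm{F}_\op\leq\sigma_{k+1}(\hat A)+\eta\leq\sigma_k(\hat A)+\eta$, the first block of $B$ holds its $k$ largest singular values. Mirsky's theorem, applied to $B$, therefore gives
\[
\norm{F}_p=\norm{B-B_k}_p\leq\norm{B-A_k}_p\leq\norm{A-A_k}_p+3k^{1/p}\eta .
\]
Finally, $\norm{A-\hat A_k}_p\leq\norm{F}_p+2k^{1/p}\eta$ by \eqref{eqn:blocks}.
\end{proof}

The next lemma will be applied once on each side of $A$.

\begin{lemma}\label{lem:sketch}
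Fix matrices $A,C,X$ such that $\rk(C)\leq d$ and $\rk(A-CX)\leq n$. If $S$ is a $(d,\delta)$-embedding, then with probability at least $1-(n+1)\delta$,
\[
\norm{A-C(SC)^+SA}_{[d]}\leq 6\norm{A-CX}_{[d]} .
\]
\end{lemma}
\begin{proof}
Let $E=A-CX$. Cut the SVD of $E$, in decreasing order, into consecutive groups of $d$ terms (the last may be shorter). This writes $E=E^{(0)}+E^{(1)}+\cdots$ with at most $n$ summands. With the stated probability, \eqref{eqn:ose} holds on the column space of $C$ and on that of each $E^{(j)}$. Assume that it does.

The row spaces of the $E^{(j)}$ are mutually orthogonal, so $SE(SE)^T=\sum_j SE^{(j)}(SE^{(j)})^T$. The ordering gives $\norm{E^{(j)}}_\op^2\leq\norm{E^{(j-1)}}_F^2/d$ for $j\geq1$. Thus
\begin{equation}\label{eqn:SE}
\norm{SE}_\op^2\leq\frac94\sum_j\norm{E^{(j)}}_\op^2
\leq\frac94\Bigl(\norm{E}_\op^2+\frac{\norm{E}_F^2}{d}\Bigr)\leq\frac92\norm{E}_{[d]}^2 .
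\end{equation}
By \eqref{eqn:ose}, $SC$ and $C$ have the same kernel, so $C(SC)^+SC=C$. It follows that
\[
A-C(SC)^+SA=E-\Delta,\qquad\text{where }\Delta=C(SC)^+SE .
\]
The columns of $\Delta$ lie in the column space of $C$, and $SC(SC)^+$ is an orthogonal projection. Hence $\norm{\Delta x}\leq2\norm{S\Delta x}\leq2\norm{SEx}$ for all $x$. As $\rk(\Delta)\leq d$, we obtain from \eqref{eqn:SE} that
\[
\norm{\Delta}_{[d]}=\norm{\Delta}_\op\leq 3\sqrt2\,\norm{E}_{[d]}\leq5\norm{E}_{[d]},
\]
and the triangle inequality finishes the proof.
\end{proof}

The last lemma explains the choice of $d$.

\begin{lemma}\label{lem:tail}
For $d$ as in Algorithm~\ref{alg:main}, we have $\norm{A-A_d}_{[d]}\leq\dfrac{\eps}{180\,k^{1/p}}\norm{A-A_k}_p$.
\end{lemma}
\begin{proof}
Write $\sigma_i=\sigma_i(A)$ and $\lambda=(2/d)^{1/q}\norm{A-A_k}_q$, so that $\sum_{i>k}\sigma_i^q=d\lambda^q/2$. Since $d\geq2k$, at least $d/2$ terms of this sum are no smaller than $\sigma_{d+1}^q$. Hence $\sigma_{d+1}\leq\lambda$. Since $q\leq 2$, we also have
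\[
\sum_{i>d}\sigma_i^2\leq\lambda^{2-q}\sum_{i>k}\sigma_i^q\leq d\lambda^2 .
\]
Thus $\norm{A-A_d}_{[d]}\leq\lambda$. By H\"older's inequality and the choice of $d$,
\[
\lambda\leq(2/d)^{1/q}\,n^{1/q-1/p}\norm{A-A_k}_p\leq\frac{\eps}{180\,k^{1/p}}\norm{A-A_k}_p .\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:intro}, with an explicit running time.

\begin{theorem}\label{thm:main}
For every $p\geq1$, the output of Algorithm~\ref{alg:main} satisfies \eqref{eqn:goal} with probability at least $0.99$. The running time is $O(\nnz(A)\log n)+\tilde O(md^{\omega-1})$, where
\[
d=\begin{cases}O(k/\eps^p),&1\leq p\leq2;\\ O(n^{1-2/p}k^{2/p}/\eps^2),&p>2.\end{cases}
\]
All hidden constants are independent of $p$.
\end{theorem}
\begin{proof}
If $d\geq n$, the output is optimal and costs $\tilde O(mn^{\omega-1})\leq\tilde O(md^{\omega-1})$. Assume that $d<n$.

Let $J=A_d(SA_d)^+$; this matrix appears only in the analysis. Lemma~\ref{lem:sketch} with $C=A_d$ and $X=I$ gives
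\[
\norm{A-JSA}_{[d]}\leq6\norm{A-A_d}_{[d]} .
\]
Now condition on $S$, and apply the lemma to $A^T$ and the $(s,\delta)$-embedding $R^T$, with $C=(SA)^T$ and $X=J^T$. After transposing, it gives
\[
\norm{A-\hat A}_{[s]}\leq6\norm{A-JSA}_{[s]} .
\]
Both bounds hold with probability at least $1-2(n+1)\delta\geq0.99$. In that case $s\geq d$ and Lemma~\ref{lem:tail} yield
\begin{equation}\label{eqn:op}
\norm{A-\hat A}_\op\leq36\norm{A-A_d}_{[d]}\leq\frac{\eps}{5k^{1/p}}\norm{A-A_k}_p ,
\end{equation}
and \eqref{eqn:goal} follows from Lemma~\ref{lem:truncation}.

We turn to the running time. As $d<n$, both $S$ and $R^T$ have $\tilde O(d)$ rows and $O(\log n)$ nonzero entries per column. So $SA$, $AR$ and $SAR$ cost $O(\nnz(A)\log n)+\tilde O(md)$. The pseudoinverse costs $\tilde O(d^\omega)$, and the product $AR(SAR)^+$ costs $\tilde O(md^{\omega-1})$. This presents $\hat A$ as a product of two matrices with inner dimension $s$, whose SVD costs another $\tilde O(md^{\omega-1})$. Its $k$ leading terms give $Y$ and $Z$.
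\end{proof}

\section{Case of Small \texorpdfstring{$\eps$}{epsilon}}\label{sec:small}
For small $\eps$ it pays to sketch the final SVD as well. We use the subsampled randomized Hadamard transform (SRHT; see~\cite{Tro11,CNW16}). This is a random matrix with $N$ columns and $\tilde O(s/\eps^2)$ rows that can be applied to a vector in time $\tilde O(N)$. With probability at least $0.99$, it preserves all lengths in a fixed subspace of dimension at most $s$ up to a factor $1\pm\eps$.

\begin{theorem}\label{thm:refined}
With $d$ as in Theorem~\ref{thm:main}, one can achieve \eqref{eqn:goal} with probability at least $0.97$ in time
$O(\nnz(A)\log n)+\tilde O(mdk^{\omega-2}+d^\omega/\eps^2)$.
\end{theorem}
\begin{proof}
We may assume that $k<n$ and $\eps\leq1/2$. If $d<n$, write $\hat A=CWH$ with $C=AR$, $W=(SAR)^+$ and $H=SA$. If $d\geq n$, take $\hat A=C=A$ and $W=H=I_n$. In both cases the inner dimensions are $\tilde O(d)$, and \eqref{eqn:op} holds with probability at least $0.99$.

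Draw SRHTs $\Phi$ and $\Psi^T$ for the column space and the row space of $\hat A$. Let $G=\Phi\hat A\Psi$, write $G_k=U\Sigma V^T$ with $\Sigma\in\R^{k\times k}$, and output
\[
Y=\hat A\Psi V\Sigma^+,\qquad Z^T=U^T\Phi\hat A .
\]
Computing $\Phi C$ and $H\Psi$ takes time $\tilde O(md)$. The SVD of $G=(\Phi C)W(H\Psi)$ and the small matrices $W(H\Psi)V\Sigma^+$ and $U^T(\Phi C)W$ take time $\tilde O(d^\omega/\eps^2)$. Multiplying these by $C$ and $H$, in $k\times k$ blocks, takes time $\tilde O(mdk^{\omega-2})$.

For correctness, suppose that \eqref{eqn:op} holds and that both SRHTs succeed. Let $P$ and $Q$ be the orthogonal projections onto the column space and the row space of $\hat A$, and set
\[
L=\begin{pmatrix}\Phi P\\ I-P\end{pmatrix},\qquad M=\begin{pmatrix}Q\Psi& I-Q\end{pmatrix}.
\]
Both $L$ and $M^T$ preserve the lengths of all vectors up to $1\pm\eps$, so $X\mapsto LXM$ preserves singular values up to $(1\pm\eps)^2$. Moreover,
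\[
L\hat AM=\diag(G,0),\qquad LYZ^TM=\diag(GV\Sigma^+U^TG,0)=\diag(G_k,0).
\]
Lemma~\ref{lem:truncation} for the pair $LAM$, $L\hat AM$, followed by Mirsky's theorem and \eqref{eqn:op}, gives
\[
(1-\eps)^2\norm{A-YZ^T}_p\leq\norm{L(A-A_k)M}_p+5k^{1/p}\norm{L(A-\hat A)M}_\op\leq(1+\eps)^3\norm{A-A_k}_p .
\]
Replacing $\eps$ by $\eps/10$ proves \eqref{eqn:goal}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:refined} is at least as good, in every parameter, as the costs derived in the proofs of~\cite[Theorems~3.6 and~4.4]{LW20}. Those costs include $\tilde O(K^\omega/\eps^{2\omega+2})$ for an SVD and $\tilde O(T)$ for the regression, where
\[
(K,T)=\begin{cases}
\bigl(k^{2/p}/\eps^{4/p-1},\ \ mk^{\omega-2+2/p}/\eps^2\bigr),&p<2;\\[2pt]
\bigl(n^{1-2/p}(k/\eps)^{2/p},\ \ mn^{1-2/p}k^{\omega-1}/\eps^2\bigr),&p>2.
\end{cases}
\]
In both cases $d=O(K/\eps^2)$ and $mdk^{\omega-2}=O(T)$. The bounds displayed in the statements of those two theorems leave out $T$, and for $p>2$ they also drop a factor $\eps^{-2\omega}$ from the SVD term. Where these omissions lower the power of $1/\eps$, we do not claim the lower power. This has no effect on Theorem~\ref{thm:intro}.
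\end{remark}

\section{Generalization}\label{sec:general}
Let $\nu$ be any unitarily invariant norm on $\R^{m\times n}$, and let $\nu_k=\nu(\diag(I_k,0))$. A matrix of rank at most $k$ and operator norm at most $\eta$ has $\nu$-norm at most $\nu_k\eta$. So the proof of Lemma~\ref{lem:truncation} applies to $\nu$, with $\nu_k$ in place of $k^{1/p}$. The first inequality of \eqref{eqn:op} was proved for an arbitrary $d<n$, and it involves neither $\nu$ nor $k$. Together these observations prove the following.

\begin{theorem}
Let $1\leq d<n$, and let $S$, $R$ and $\hat A$ be formed as in Algorithm~\ref{alg:main} for this value of $d$. With probability at least $0.99$,
\[
\nu(A-\hat A_k)\leq\nu(A-A_k)+180\,\nu_k\norm{A-A_d}_{[d]}
\]
simultaneously for all $1\leq k<n$ and all unitarily invariant norms $\nu$.
\end{theorem}

Since $\norm{A-A_d}_{[d]}$ is nonincreasing in $d$, Lemma~\ref{lem:tail} shows that a single output with $d=O(k/\eps^2)$ satisfies \eqref{eqn:goal} for all $p\in[1,2]$ at once. It is computed from $SA$ and $AR$ alone, and these can be maintained under additive updates to the entries of $A$.

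\begin{thebibliography}{WLRT08}

\bibitem[AM07]{AM07}
D.~Achlioptas and F.~McSherry.
Fast computation of low-rank matrix approximations.
\emph{J. ACM}, 54(2), 2007.

\bibitem[BCW22]{BCW22}
A.~Bakshi, K.~L. Clarkson, and D.~P. Woodruff.
Low-rank approximation with $1/\epsilon^{1/3}$ matrix-vector products.
In \emph{STOC}, 2022. arXiv:2202.05120.

\bibitem[CD26]{CD26}
S.~Chenakkod and M.~Derezi\'nski.
Accelerating power method with fast sketching for stronger low-rank approximation.
arXiv:2605.09755, 2026.

\bibitem[CMM17]{CMM17}
M.~B. Cohen, C.~Musco, and C.~Musco.
Input sparsity time low-rank approximation via ridge leverage score sampling.
In \emph{SODA}, 2017.

\bibitem[CNW16]{CNW16}
M.~B. Cohen, J.~Nelson, and D.~P. Woodruff.
Optimal approximate matrix product in terms of stable rank.
In \emph{ICALP}, 2016. arXiv:1507.02268.

\bibitem[Coh16]{Coh16}
M.~B. Cohen.
Nearly tight oblivious subspace embeddings by trace inequalities.
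In \emph{SODA}, 2016.

\bibitem[CW09]{CW09}
K.~L. Clarkson and D.~P. Woodruff.
Numerical linear algebra in the streaming model.
In \emph{STOC}, 2009.

\bibitem[CW17]{CW17}
K.~L. Clarkson and D.~P. Woodruff.
Low-rank approximation and regression in input sparsity time.
\emph{J. ACM}, 63(6), 2017.

\bibitem[DDH07]{DDH07}
J.~Demmel, I.~Dumitriu, and O.~Holtz.
Fast linear algebra is stable.
\emph{Numer. Math.}, 108(1), 2007.

\bibitem[DWS17]{DWS17}
S.~S. Du, Y.~Wang, and A.~Singh.
On the power of truncated SVD for general high-rank matrix estimation problems.
In \emph{NIPS}, 2017. arXiv:1702.06861.

\bibitem[KW24]{KW24}
P.~Kacham and D.~P. Woodruff.
Faster algorithms for Schatten-$p$ low rank approximation.
arXiv:2407.11959, 2024.

\bibitem[LHZ21]{LHZ21}
Y.~Luo, R.~Han, and A.~R. Zhang.
A Schatten-$q$ low-rank matrix perturbation analysis via perturbation projection error bound.
\emph{Linear Algebra Appl.}, 630, 2021. arXiv:2008.01312.

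\bibitem[LW20]{LW20}
Y.~Li and D.~P. Woodruff.
Input-sparsity low rank approximation in Schatten norm.
In \emph{ICML}, 2020. arXiv:2004.12646.

\bibitem[Mir60]{Mir60}
L.~Mirsky.
Symmetric gauge functions and unitarily invariant norms.
\emph{Quart. J. Math.}, 11, 1960.

\bibitem[Nak20]{Nak20}
Y.~Nakatsukasa.
Fast and stable randomized low-rank matrix approximation.
arXiv:2009.11392, 2020.

\bibitem[NN13]{NN13}
J.~Nelson and H.~L. Nguyen.
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings.
In \emph{FOCS}, 2013.

\bibitem[Sar06]{Sar06}
T.~Sarl\'os.
Improved approximation algorithms for large matrices via random projections.
In \emph{FOCS}, 2006.

\bibitem[Tro11]{Tro11}
J.~A. Tropp.
Improved analysis of the subsampled randomized Hadamard transform.
\emph{Adv. Adapt. Data Anal.}, 3(1--2), 2011.

\bibitem[TYUC17]{TYUC17}
J.~A. Tropp, A.~Yurtsever, M.~Udell, and V.~Cevher.
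Practical sketching algorithms for low-rank matrix approximation.
\emph{SIAM J. Matrix Anal. Appl.}, 38(4), 2017.

\bibitem[WLRT08]{WLRT08}
F.~Woolfe, E.~Liberty, V.~Rokhlin, and M.~Tygert.
A fast randomized algorithm for the approximation of matrices.
\emph{Appl. Comput. Harmon. Anal.}, 25(3), 2008.

\end{thebibliography}
\end{document}
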